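\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=0.9in]{geometry}

\newcommand{\ep}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\MI}{\mathsf{MI}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\Fl}{\mathcal{F}}
\newcommand{\Lag}{\mathsf{Lag}}
\newcommand{\ent}{\mathsf{ent}}
\newcommand{\trans}{^{\mathsf{T}}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\parabold}[1]{\medskip\noindent\textbf{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Optimism Is Chaotic Too:\\ Lyapunov Exponents of Noisy Learning in Zero-Sum Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

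\begin{document}
\maketitle

\begin{abstract}
Volume analysis suggests that in zero-sum games Multiplicative Weights Updates (MWU) is chaotic, while its optimistic variant (OMWU) is stable. We show that optimism does not prevent chaos once the payoffs carry Gaussian noise, however weak. Chaos here means a positive Lyapunov exponent: almost surely, from every starting point, infinitesimal errors between two runs that see the same noise grow exponentially for all time. For all small step-sizes $\ep$ we prove:
\begin{enumerate}[leftmargin=0.2in]
\item In every non-trivial zero-sum game, every smooth finite-memory discretization of the replicator dynamics either spends nearly all its time near the boundary of the strategy space, or has Lyapunov exponent at least $\ep^{2-a}$. Here $a>0$ depends only on the game. Volume changes only at rate $O(\ep^2)$.
\item Suppose past payoffs are discounted at any fixed positive multiple of $\ep^2$. In every zero-sum game with a unique equilibrium, MWU and OMWU then have a positive exponent if and only if the equilibrium is not pure. OMWU is chaotic even while it contracts volume and stays near the equilibrium. For small noise in Matching Pennies, it needs no discounting.
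\end{enumerate}
The proof replaces volume by the mutual information between a trajectory and its tangent directions.
\end{abstract}

\section{Introduction}

Is learning in zero-sum games chaotic? Simulations have long indicated that it can be~\cite{SAF,GF}. Rigorous chaos is known for one-dimensional maps that arise from congestion games with large step-sizes~\cite{PPP}. For zero-sum games with a small step-size $\ep$, the main rigorous evidence is the \emph{volume analysis} of Cheung and Piliouras~\cite{CP19,CP20}, extended by Cheung and Tao~\cite{CT}. MWU expands the volume of a set of starting points in the dual space at a rate of order $\ep^2$, and OMWU contracts it. The latter agrees with the convergence of OMWU under exact payoffs~\cite{DP,Or}.

Volume does not decide whether a Lyapunov exponent is positive. Expansion is guaranteed only while the evolving set stays away from the boundary of the simplex, and the unavoidability theorem of~\cite{CP20} says that it cannot stay there forever. Contraction, as noted in~\cite{CP20}, does not exclude stretching in some direction. Two questions therefore remain. Can small-step learning be exponentially unstable for all time? And does optimism protect against this?

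We answer them, yes and no respectively, when payoffs are observed with noise. Earlier work on noisy learning in zero-sum games describes where a single trajectory spends its time~\cite{BNP,EP,CLM}. We compare nearby trajectories driven by the \emph{same} noise, as when an experiment is repeated with the same random seed and a different round-off error. To our knowledge, a positive Lyapunov exponent had not been proved for small-step MWU or OMWU in any zero-sum game.

\parabold{Contributions and Roadmap.}
We prove one general theorem about a class of algorithms, and then apply it to MWU and OMWU; see Figure~\ref{fig}. Section~\ref{s:prelim} sets up the model. Section~\ref{s:main} states the general theorem and reduces it to a key lemma, which is proved in Sections~\ref{s:rigid} and~\ref{s:key}. Section~\ref{s:omwu} gives the applications. Deferred proofs are in the appendices.

\begin{figure}[htp]
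\centering
\begin{tabular}{|l|l|c|c|}
\hline
Noisy algorithm & Equilibrium & Volume & Top exponent\\
\hline
OMWU, small noise & fully mixed, $2\times2$ & $-$ & $+$ (Theorem~\ref{t:plain})\\
Discounted OMWU & fully mixed, or unique and not pure & $-$ & $+$ (Theorem~\ref{t:disc})\\
Discounted OMWU & unique and pure & $-$ & $-$ (Theorem~\ref{t:disc})\\
\hline
\end{tabular}
\caption{Signs of the exponential growth rates in non-trivial zero-sum games, for small step-sizes.}\label{fig}
\end{figure}

\parabold{Boundary or Chaos (Section~\ref{s:main}).}
Theorem~\ref{t:main} is a no-free-lunch theorem inside a single zero-sum game. It covers MWU, OMWU and every other smooth finite-memory discretization of the replicator dynamics, at every positive noise level:
\begin{center}
\emph{An algorithm that stays away from the boundary for a fixed fraction of the time is chaotic.}
\end{center}
Theorem~\ref{t:finite} is a finite-time version with no assumption on long-run behavior. If there is a fully mixed equilibrium, then with probability bounded below, errors are amplified by $\exp(\ep^{-a})$ within $O(\ep^{-2})$ steps. Over that period volume changes only by a bounded factor.

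\parabold{Chaos of Optimism (Section~\ref{s:omwu}).}
For MWU and OMWU with weak discounting, we determine the sign of the exponent in every zero-sum game with a unique equilibrium, and hence in almost every zero-sum game. For undiscounted OMWU with small noise we prove a positive exponent in $2\times2$ games. In larger games we do not decide which alternative of Theorem~\ref{t:main} undiscounted OMWU takes, although Theorem~\ref{t:finite} applies to it. We also do not determine the best value of $a$.

\parabold{Related Techniques.}
Noise combined with shear is a known source of chaos. For Hamiltonian diffusions with one degree of freedom, sharp asymptotics are due to Baxendale and Goukasian~\cite{BG} and Baxendale~\cite{Bax26}. Lam and Kurchan~\cite{LK} give a physical derivation for integrable systems. The closest method in higher dimensions is that of Bedrossian, Blumenthal and Punshon-Smith~\cite{BBPS}; see also~\cite{BW,LLZ}. They relate the exponent to the Fisher information of a stationary law of tangent directions, and prove chaos for weakly damped Euler-like equations using a scaling symmetry and a H\"ormander condition on the projective bundle. Our systems have discrete time and memory, lack that symmetry, and need not be integrable.

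We follow the principle of Furstenberg~\cite{Fur}, Baxendale~\cite{Bax89} and~\cite{BBPS}: a small exponent forces a regular, almost invariant law of tangent directions. We obtain this law by comparing forward and backward martingales, an idea from~\cite{Fol,LZ}. We then rule it out using convexity, which makes Lagrangian subspaces rotate monotonically~\cite{Arn}. This step is in the spirit of Kotani theory and monotonic cocycles~\cite{AK}. The algorithms are not symplectic, so we extract Lagrangian subspaces from flags by a construction of Vergne~\cite{Ver}.

\section{Preliminary}\label{s:prelim}

\subsection{Games}

Let $(A,-A)$ be a zero-sum game. We write a mixed strategy profile as one vector $x$ with two blocks. The payoffs to all pure strategies are then $\bar Ax$, where $\bar A=\left[\begin{smallmatrix}0&A\\-A\trans&0\end{smallmatrix}\right]$. The \emph{dual space} $Z$ consists of the vectors whose two blocks each sum to zero. Let $d=\dim Z$ and let $\Pi$ be the orthogonal projection onto $Z$.

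A point $z\in Z$ determines the profile $x(z)$ with $x_j\propto e^{z_j}$ in each block. This is a diffeomorphism onto the interior of the strategy space. Thus a compact subset of $Z$ is a set of profiles bounded away from the boundary, and on it primal and dual distances are comparable. The \emph{replicator field} is $X(z)=\Pi\bar Ax(z)$. Let $J=\Pi\bar A\Pi$, an antisymmetric operator on $Z$. The game is \emph{trivial} if $J=0$, that is, if $A_{jk}$ has the form $a_j+b_k$.

Every zero-sum game has an equilibrium $x^*$ at which each unused strategy is strictly suboptimal~\cite{BKS}. Fix one, fully mixed if possible. Let $r_j\ge0$ be the amount by which strategy $j$ falls short of its player's equilibrium payoff. Put
\[
H(z)=\sum_jx^*_j\log\frac{x_j^*}{x_j(z)},\qquad Q=\nabla^2H,\qquad \ent(x)=-\sum_jx_j\log x_j .
\]
Direct computation gives
\begin{equation}\label{e:basic}
\nabla H=x-x^*,\quad X=J\nabla H-\Pi r,\quad X\cdot\nabla H=-r\cdot x,\quad z\cdot\nabla H-H=\ent(x^*)-\ent(x).
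\end{equation}

\begin{definition}
A vector field $X=J\nabla H$ on $Z$ is \emph{admissible} if $J\ne0$ is antisymmetric and $H$ is smooth, tends to infinity at infinity, has a positive definite Hessian, has bounded derivatives of every positive order, and has $z\cdot\nabla H-H$ bounded.
\end{definition}

By~\eqref{e:basic}, the replicator field of a non-trivial game with a fully mixed equilibrium is admissible. This Hamiltonian structure is classical~\cite{Hof}.

\subsection{Noisy Update Rules in the Dual Space}

Let $\xi_0,\xi_1,\dots$ be independent standard Gaussian vectors in $Z$, and fix $\sigma>0$. Adding independent $N(0,\sigma^2)$ errors to all payoffs adds $\sigma\xi_t$ to $X$. Our main examples are
\begin{equation}\label{e:omwu}
z_{t+1}=(1-\alpha\ep^2)z_t+\ep\,[X(\tilde z_t)+\sigma\xi_t],\qquad \tilde z_t=z_t+\vartheta(z_t-z_{t-1}),
\end{equation}
where $x(\tilde z_t)$ is the profile played. For $\alpha=0$, the choice $\vartheta=0$ is MWU and $\vartheta=1$ is OMWU. In the latter case, $\tilde z_{t+1}-\tilde z_t$ is $\ep$ times twice the latest observed payoff minus $\ep$ times the previous one. A constant $\alpha>0$ discounts old payoffs, as in Q-learning.

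\begin{definition}
A \emph{scheme} for a vector field $X$ is a family of update rules
\[
z_{t+1}=z_t+\ep\,[F_\ep(z_t,z_{t-1},\dots,z_{t-m})+\sigma\xi_t],\qquad z_{-m}=\dots=z_0,
\]
where, for some constants $m\ge1$, $\alpha\ge0$ and $C_0$ independent of $\ep$:
\begin{enumerate}[label=(S\arabic*)]
\item $F_\ep$ is $C^2$, with first and second derivatives bounded by $C_0$;
\item $\bar F_\ep(z):=F_\ep(z,\dots,z)$ satisfies $|\bar F_\ep-X|+\|D\bar F_\ep-DX\|\le C_0\ep(1+|z|)$ and $|\dv\bar F_\ep|\le C_0\ep$;
\item $|F_\ep(z_t,\dots,z_{t-m})+\alpha\ep z_t|\le C_0$ for all arguments.
\end{enumerate}
\end{definition}

Rule~\eqref{e:omwu} is a scheme. So is the extragradient rule $F_\ep=X(z_t+\ep X(z_t))$. Throughout, $\ep$ is small, and $c,C$ denote positive constants independent of $\ep$ and of time. Put
\[
g_t=(z_{t+1}-z_t)/\ep,\qquad \ell_t=\max_{j\le m}|z_t-z_{t-j}|,\qquad \bz_t=(z_{t-m},\dots,z_t).
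\]
The \emph{state} $\bz_t$ is a Markov chain. If $\ep|z_0|\le1$, then summing the recursion with (S3) shows that $\alpha\ep z_t$ is a bounded vector plus a Gaussian vector of variance $O(\ep^2)$. Hence
\begin{equation}\label{e:subg}
g_t\text{ is sub-Gaussian uniformly in $t$ and $\ep$, and }\ \E\ell_t\le C\ep .
\end{equation}

\subsection{Jacobian and Lyapunov Exponent}

Let $D_t=\partial z_t/\partial z_0$, with the noise held fixed. Volume analysis studies $\det D_t$, whereas sensitivity to the starting point is measured by $\|D_t\|$. The next lemma is proved in Appendix~\ref{a:jac}.

\begin{lemma}\label{l:jac}
The following hold for every scheme.
\begin{enumerate}
\item $D_{t+1}=M_tD_t$, where $\|M_t-\Id\|\le C\ep$ and
\[
\|M_t-\Id-\ep DX(z_t)\|\le C\ep(\ep+\ep|z_t|+\ell_t),\qquad|\log\det M_t|\le C\ep(\ep+\ell_t).
\]
\item For $s\le N$ there is an invertible matrix $D_N^{(s)}$, depending only on $z_{s-m},\dots,z_N$, such that $D_N=D^{(s)}_NED_s$ with $\|E-\Id\|\le C\ep^2$.
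\item The chain has at most one stationary law. Let $\pi_\ep$ be its $z_t$-marginal, and set $\pi_\ep=0$ if there is none. From every starting point, $\frac1N\sum_{t<N}\PP(z_t\in K)\to\pi_\ep(K)$ for compact $K$. If $\pi_\ep\ne0$, there is a constant $\lambda_\ep$ such that from every starting point $\frac1t\log\|D_t\|\to\lambda_\ep$, almost surely and in mean.
\end{enumerate}
\end{lemma}

We call $\lambda_\ep$ the \emph{Lyapunov exponent}. By Part 1 and~\eqref{e:subg}, $\E|\log\det D_t|\le C\ep^2t$.

\section{Chaos of Noisy Learning in Zero-Sum Games}\label{s:main}

\begin{theorem}\label{t:main}
Let $X$ be the replicator field of a non-trivial zero-sum game, or any admissible field. There is $a>0$, depending only on $X$, with the following property. For every scheme for $X$, every compact $K\subset Z$, every $\delta>0$ and all sufficiently small $\ep$,
\[
\text{either}\quad\pi_\ep(K)<\delta\qquad\text{or}\qquad\lambda_\ep\ge\ep^{2-a}.
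\]
\end{theorem}

\begin{theorem}\label{t:finite}
Let $X$ be admissible. There is $a>0$ such that for every scheme for $X$ and every compact $K$ there are $T,\beta>0$ for which
\[
\PP\big(\|D_n\|\ge\exp(\ep^{-a})\big)\ge\beta,\qquad n=\lceil T/\ep^2\rceil,
\]
for all $z_0\in K$ and all sufficiently small $\ep$.
\end{theorem}

For large $K$, the first alternative in Theorem~\ref{t:main} says that at most times some strategy has tiny probability. This is weaker than the near-pure extremism of~\cite{CP20}. Neither theorem needs a genericity assumption or a unique equilibrium. Both also cover pairwise zero-sum network games with $J\ne0$ and a fully mixed equilibrium, whose replicator fields are admissible by the same computation.

\subsection{Proof of Theorems~\ref{t:main} and~\ref{t:finite}}

Let $\Fl$ be the compact manifold of complete flags $f=(0=V_0\subset V_1\subset\dots\subset V_d=Z)$, with its rotation-invariant probability measure $df$. Draw $f_0$ from $df$ independently of the noise, and put $f_t=D_tf_0$. Write $\kappa(D)=\|D\|\|D^{-1}\|$, so that $\kappa(D)\le\|D\|^d/|\det D|$. The image of $df$ under $D$ has density at most $\kappa(D)^{d^2}$. The mutual information between the path and the last flag therefore satisfies
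\begin{equation}\label{e:info}
\MI(z_1,\dots,z_N;f_N)\le d^2\,\E\log\kappa(D_N)\le d^3\,\E\log\|D_N\|+C\ep^2N .
\end{equation}
The key lemma says that each stretch of $O(\ep^{-2})$ steps contributes much information.

\begin{lemma}\label{l:key}
Let $X$ be admissible. There is $a_0>0$ such that for every scheme and every compact $K$ there are $T,\beta>0$ for which the following holds for all small $\ep$. Put $n=\lceil T/\ep^2\rceil$ and $b=\ep^{-a_0}$. For any $s\ge0$ and $N\ge s+n$, let
\[
Y=(z_{s+1},\dots,z_{s+n}),\qquad\Theta=(z_{s+n+1},\dots,z_N,f_N),\qquad E_s=\{z_s\in K,\ \ell_s\le1\}.
\]
Suppose that the law of $\Theta$ given $Y$ has density $e^{\iota(Y,\Theta)}$ with respect to some probability kernel $\Xi(\cdot\mid\bz_{s+n})$. If $\PP(E_s)\ge\ep$, then $\PP(\iota>b\mid E_s)\ge\beta$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:finite}]
Take $s=0$, $N=n$ and $\Xi=df$. Then $\iota\le d^3\log\|D_n\|+d^2|\log\det D_n|$, and the last term has bounded expectation. The theorem follows with $a=a_0/2$, after halving $\beta$.
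\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
First let $X$ be admissible and $\pi_\ep(K)\ge\delta$. Start from $z_0=0$. Put $j_t=\MI(z_t;f_N\mid z_{t+1},\dots,z_N)\ge0$. By the chain rule, $\sum_tj_t$ is the left side of~\eqref{e:info}.

In Lemma~\ref{l:key}, let $\Xi$ be the law of $\Theta$ given $\bz_{s+n}$. Given that state, the later path is independent of $Y$. Hence
\[
\MI(Y;\Theta\mid\bz_{s+n})=\sum_{t=s+1}^{s+n-m-1}j_t .
\]
This quantity is finite, so $\iota$ exists and has this mean. Since $\E e^{-\iota}\le1$, the negative part of $\iota$ has mean at most $1$. Lemma~\ref{l:key} and~\eqref{e:subg} give
\[
1+\sum_{t=s+1}^{s+n-m-1}j_t\ \ge\ b\,\PP(\iota>b)\ \ge\ \beta b\,\big(\PP(z_s\in K)-C\ep\big).
\]
Sum over $s\le N-n$; each $j_t$ appears at most $n$ times. Dividing by $nN$ and letting $N\to\infty$ yields
\[
d^3\lambda_\ep+C\ep^2\ \ge\ \frac{\beta b(\delta-C\ep)-1}{n}\ \ge\ c\,\ep^{2-a_0}.
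\]
So $a=a_0/2$ works.

Now suppose the game has no fully mixed equilibrium. For smooth compactly supported $\psi$, stationarity and~\eqref{e:subg} give $\int X\cdot\nabla\psi\,d\pi_\ep=O(\ep)$. Every vague limit of $\pi_\ep$ is thus a finite measure invariant under the flow of $X$. By~\eqref{e:basic}, $H$ strictly decreases along every orbit, so Poincar\'e recurrence forces this measure to be zero. Hence $\pi_\ep(K)\to0$.
\end{proof}

\section{Rigidity of the Continuous-Time Flow}\label{s:rigid}

This section is deterministic, and its constants depend only on the admissible field $X=J\nabla H$. Here and in Section~\ref{s:key} we add a constant to $H$ so that $\int e^{-H}dz=1$.

Let $\Phi^t$ be the flow of $X$. It preserves volume and $H$. Put $\Gamma_t(z)=D\Phi^t(z)$, and let $\hat X$ generate the lifted flow $(z,f)\mapsto(\Phi^tz,\Gamma_t(z)f)$. For test functions, $\|\cdot\|$ is the $C^2$ norm, and $\dv$ acts on $z$.

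\begin{proposition}\label{p:rigid}
There are $\gamma>0$ and $B\ge1$ such that for every $I\ge B$, no probability measure $\mu$ on $Z\times\Fl$ satisfies all of the following:
\begin{enumerate}[label=(\alph*)]
\item $\left|\int(\dv\phi-\nabla H\cdot\phi)\,d\mu\right|\le\gamma\sup|\phi|+I^{-B}\|\phi\|$ for all $\phi:Z\to Z$;
\item $\left|\int\dv\phi\,d\mu\right|\le\sqrt I\,\|\phi\|_{L^2(\mu)}+I^{-B}\|\phi\|$ for all $\phi:Z\times\Fl\to Z$;
\item $\big|\int\hat X\psi\,d\mu\big|\le I^{-B}\|\psi\|$ for all $\psi:Z\times\Fl\to\mathbb R$.
\end{enumerate}
\end{proposition}

Informally, (a) says that $z$ has density close to $e^{-H}$, (b) that the Fisher information in $z$ is at most $I$, and (c) that $\mu$ is almost invariant. We show that these conditions keep $\Gamma_t$ small, while the flow must shear.

\subsection{Lagrangian Subspaces and Shear}

On $W=\mathrm{range}(J)$, define a symplectic form by $\omega(Jy,v)=y\cdot v$. Since $DX=JQ$, we have $\Gamma_tJ\Gamma_t\trans=J$, so $\Gamma_t$ acts symplectically on $W$. Let $\|\cdot\|_W$ be the operator norm for an inner product on $W$ compatible with $\omega$. Then $\|\Gamma_t^{-1}\|_W=\|\Gamma_t\|_W$.

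A subspace of $W$ is \emph{Lagrangian} if it has half the dimension and $\omega$ vanishes on it. For Lagrangian subspaces $L,L'$, put
\[
\theta(L,L')=\min\{\dist(v,L'):v\in L,\ |v|=1\},
\]
using the same inner product. This function is Lipschitz. The next two lemmas are proved in Appendix~\ref{a:symp}.

\begin{lemma}\label{l:symp}
\begin{enumerate}
\item For bounded $\Omega\subset Z$ there are $t_*\in(0,1]$ and $C$ such that, for all $z\in\Omega$, all $L,L'$ and all $\delta>0$, the set $\{t\in[0,t_*]:\theta(\Gamma_t(z)L,L')\le\delta\}$ has measure at most $C\delta$.
\item For each symplectic map $\Gamma$ of $W$ there are $L^-,L^+$ such that $\theta(L,L^-)\,\theta(\Gamma L,L^+)\le\|\Gamma\|_W^{-2}$ for all $L$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l:kernel}
There is $B_1$ such that for each large $R$ there is a Markov kernel $\mathcal K$ from flags to Lagrangian subspaces with the following property. Suppose that $\Gamma J\Gamma\trans=J$, that $\Gamma^{\pm1}$ are $R$-Lipschitz on $\Fl$, and that $\dist(\Gamma f,f')\le R^{-B_1}$. Then $L\sim\mathcal K(f)$ and $L'\sim\mathcal K(f')$ can be coupled so that $\dist(\Gamma L,L')\le1/R$ with probability at least $0.99$.
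\end{lemma}

Shear is detected by the time-averaged action. Let $\mathcal B$ be the unit ball of $Z$.

\begin{lemma}\label{l:action}
There are $u\in W$, a sublevel set $\Omega=\{H<\mathrm{const}\}$ containing $\mathcal B\cup(\mathcal B+u)$, and smooth functions $S_t$ for $t\ge1$, such that $S_t(z+u)-S_t(z)\ge1$ on $\mathcal B$, while on $\Omega$
\[
|S_t|\le C,\qquad|\partial_uS_t|\le C\|\Gamma_t\|_W/t .
\]
\end{lemma}

\begin{proof}
Let $P_W$ be the orthogonal projection onto $W$. Put $\mathcal A=2H-P_Wz\cdot\nabla H$ and $S_t=\frac1t\int_0^t\mathcal A\circ\Phi^s\,ds$. For $u\in W$, write $y_t=P_W\Phi^tz$ and $v_t=\Gamma_tu$. Then
\[
\tfrac{d}{dt}\,\omega(y_t,v_t)=\nabla H\cdot v_t-y_t\cdot Qv_t=\nabla\mathcal A(\Phi^tz)\cdot v_t .
\]
So $t\,\partial_uS_t=\omega(y_t,v_t)-\omega(y_0,u)$. Sublevel sets of $H$ are bounded and invariant, which gives both upper bounds.

The vector $z-P_Wz$ is conserved, and $\mathcal A-H=(H-z\cdot\nabla H)+(z-P_Wz)\cdot\nabla H$. Hence $|S_t-H|\le C'$ on $\mathcal B+W$, uniformly in $t$. Choose $u$ so long that $H(z+u)\ge H(z)+2C'+1$ on $\mathcal B$.
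\end{proof}

\subsection{Proof of Proposition~\ref{p:rigid}}

Fix a small $\gamma$, to be determined in Step 5, and suppose no $B$ works. Call a quantity \emph{negligible} if it is $O(I^{-k})$ for every $k$. Then there is a sequence $I\to\infty$ of measures satisfying (a)--(c) with a negligible error $e$ in place of $I^{-B}$. Take $u$ and $\Omega$ from Lemma~\ref{l:action}, and set
\[
\tau=\lceil I^2\rceil,\qquad M=I^{10},\qquad N_t(z)=\max_{j=0,1,\dots,t}\|\Gamma_j(z)\|_W .
\]

\parabold{Step 1: smoothing.}
Convolve $\mu$ with a Gaussian in $z$ and with a smoothly distributed random rotation of $f$, both at scale $e^{1/4}$. The result has a smooth density $p(z,f)$. Put
\[
\rho(z)=\int p\,df>0,\qquad G(z)=\int|\nabla_zp|\,df,\qquad p_z=p(z,f)\,df,
\]
and write $\rho(E)=\int_E\rho\,dz$.

Smoothing a function bounded by $1$ gives $C^2$ norm $O(e^{-1/2})$. Apply (a) and (b) to smoothed test functions, using Jensen's inequality for the $L^2$ norm. By duality,
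\begin{equation}\label{e:G}
\int|\nabla\rho+\rho\nabla H|\,dz\le\gamma+o(1),\qquad\int_EG\,dz\le\sqrt{I\rho(E)}+\text{negligible},
\end{equation}
uniformly over Borel sets $E$. Condition (c) persists with a negligible error, since $\hat X\psi$ is $C\|\psi\|$-Lipschitz.

\parabold{Step 2: almost invariance at most points.}
Let $\|\cdot\|_*$ be the norm on signed measures on $\Fl$ that is dual to the $1$-Lipschitz functions bounded by $1$. Put
\[
\Delta_t(z)=\|\Gamma_t(z)_*p_z-p_{\Phi^tz}\|_* .
\]
We claim that $\int\Delta_t\,dz$ is negligible, uniformly for $t\in[0,1]$. The signed measure inside the norm has a $z$-derivative of $\|\cdot\|_*$-norm at most $C(\rho+G+G\circ\Phi^t)$, whose integral is $O(\sqrt I)$. Choose a measurable test function $\psi(z,f)$ attaining the norm for each $z$, and smooth it at scale $\varrho$. This changes its integral against the signed measures by $O(\varrho\sqrt I)$. By (c), integrated along the lifted flow, the new integral is a negligible quantity times $\varrho^{-2}$. Since $\varrho$ can be any negative power of $I$, the claim follows.

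Next let $t\le\tau$ be an integer and $N_t(z)\le M^2$. Since $DX$ takes values in $W$, variation of constants bounds the full matrices $\Gamma_j(z)^{\pm1}$, $j\le t$, by a fixed power of $I$. So for a fixed power $R\ge I^{30}$ of $I$, all the maps $\Gamma_j\Gamma_k^{-1}$ with $j,k\le t$ are $R$-Lipschitz on $\Fl$. Telescoping gives $\Delta_t(z)\le R\sum_{j<t}\Delta_1(\Phi^jz)$. Thus $\int_{\{N_t\le M^2\}}\Delta_t\,dz$ is negligible too.

In either case, call $z$ \emph{$t$-regular} if $\Delta_t(z)\le e'\rho(z)$. By Markov's inequality, we can choose a negligible $e'$ so that the other points have negligible $\rho$-measure, uniformly in $t$. Let $\nu_z$ be the image of $p_z/\rho(z)$ under the kernel of Lemma~\ref{l:kernel}, for this $R$. At a $t$-regular point, the two normalized flag laws have negligible Wasserstein distance. Therefore
\begin{equation}\label{e:couple}
\begin{gathered}
\rho(\Phi^tz)=(1\pm e')\rho(z),\quad\text{and $L\sim\nu_z$ and $\tilde L\sim\nu_{\Phi^tz}$ can be coupled}\\
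\text{so that $\dist(\Gamma_tL,\tilde L)\le I^{-30}$ with probability at least $0.98$.}
\end{gathered}
\end{equation}

\parabold{Step 3: the laws $\nu_z$ are spread out.}
Put $c_\delta(z)=\sup_{L'}\nu_z\{L:\theta(L,L')\le\delta\}$. We claim that
\begin{equation}\label{e:spread}
\rho(\Omega\cap\{c_\delta>0.2\})\le CI\delta^2\qquad\text{for }\delta\ge I^{-20}.
\end{equation}
Call this set $E$. Let $t_0=C_2\delta$ for a large constant $C_2$. We may assume $t_0\le t_*$, since otherwise the claim is trivial.

For $z\in E$, choose $L'$ with $\nu_z\{\theta(\cdot,L')\le\delta\}>0.2$. By Lemma~\ref{l:symp}(1), the average of $\nu_z\{L:\theta(\Gamma_tL,L')\le2\delta\}$ over $t\in[0,t_0]$ is at most $0.01$. So this quantity is at most $0.05$ for four fifths of these times. Outside a set of negligible $\rho$-measure, $z$ is $t$-regular for half of these times. At a time with both properties, \eqref{e:couple} gives $\nu_{\Phi^tz}\{\theta(\cdot,L')\le\delta\}\le0.07$. A Markov kernel does not increase total variation, so
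\[
0.1\,\rho(z)\le\int|p(\Phi^tz,f)-p(z,f)|\,df\le C\int_0^{t_0}G(\Phi^sz)\,ds .
\]
Integrate over $E$, using~\eqref{e:G} and $\rho(\Phi^sE)\le\rho(E)+\int\Delta_s\,dz$. We get $\rho(E)\le Ct_0\sqrt{I\rho(E)}+\text{negligible}$, which proves~\eqref{e:spread}.

\parabold{Step 4: the Jacobian is small.}
Fix $\delta=I^{-2}$. Let $\Upsilon$ equal $1$ on $[0,1]$, equal $0$ on $[2,\infty)$, and be linear in between. Define two cutoffs,
\[
w=\Upsilon(5c_\delta),\qquad\chi=\Upsilon(N_\tau/M).
\]
The function $c_\delta$ is a supremum of functions with gradient at most $2G/\rho$. It is thus locally Lipschitz with the same bound. By~\eqref{e:G} and~\eqref{e:spread},
\begin{equation}\label{e:w}
\int_\Omega\rho\,(1-w+|\nabla w|)\,dz\le C/I .
\end{equation}
Let $\Omega'=\Omega\cap\{w>0\}$. For integers $t\le\tau$ and $1\le y\le2M$, we claim that
\begin{equation}\label{e:tail}
\rho\big(\Omega'\cap\{N_t\le M^2,\ \|\Gamma_t\|_W>y\}\big)\le CI^5/y^4 .
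\end{equation}
Let $z$ be a $t$-regular point of this set, and put $\delta'=2/(\delta y^2)\ge I^{-20}$. Take $L^\pm$ from Lemma~\ref{l:symp}(2) for $\Gamma_t(z)$. We have $c_\delta(z)<0.4$. If also $c_{\delta'}(\Phi^tz)\le0.2$, then with probability at least $0.38$ the coupling~\eqref{e:couple} gives $\theta(L,L^-)>\delta$ and $\theta(\Gamma_tL,L^+)>\delta'/2$. The product exceeds $y^{-2}$, contradicting that lemma. So $\Phi^tz\in\Omega\cap\{c_{\delta'}>0.2\}$. Now~\eqref{e:tail} follows from~\eqref{e:spread}, volume preservation, and $\rho(z)\le2\rho(\Phi^tz)$.

At the first integer time with $\|\Gamma_t\|_W>M$, we have $N_t\le CM\le M^2$. Summing~\eqref{e:tail} over $t$ therefore gives $\rho(\Omega'\cap\{N_\tau>M\})\le C\tau I^5/M^4$. For $v\in W$,
\[
(\partial_u\Gamma_t)v=\int_0^t\Gamma_t\Gamma_s^{-1}\,D^2X(\Phi^sz)[\Gamma_su,\Gamma_sv]\,ds ,
\]
and $D^2X$ takes values in $W$. So $|\partial_u\chi|\le C\tau M^3\,\mathbf 1_{\{N_\tau>M\}}$ almost everywhere. Consequently
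\begin{equation}\label{e:chi}
\int_\Omega\rho w\,(1-\chi+|\partial_u\chi|)\,dz\le C\tau^2I^5/M\le C/I .
\end{equation}
Integrating~\eqref{e:tail} in $y$, with $t=\tau$, also gives
\begin{equation}\label{e:mean}
\int_\Omega\rho w\chi\,\|\Gamma_\tau\|_W\,dz\le CI^{5/4}=o(\tau).
\end{equation}

\parabold{Step 5: contradiction with shear.}
Put $h=\rho e^{H}$. Every log-concave probability measure satisfies an $L^1$ Poincar\'e inequality~\cite{Bob}. For $e^{-H}dz$ it reads $\int|h-1|e^{-H}\le C\int|\nabla h|e^{-H}$, and the last integral is at most $\gamma+o(1)$ by~\eqref{e:G}. With~\eqref{e:w} and~\eqref{e:chi}, the locally Lipschitz function $\bar h=hw\chi$ satisfies
\[
\int_\Omega\big(|\bar h-1|+|\partial_u\bar h|\big)\,dz\le C\gamma+o(1).
\]
Lemma~\ref{l:action} and~\eqref{e:mean} give $\int_\Omega\bar h|\partial_uS_\tau|\,dz=o(1)$. Since $\Omega$ is convex, we may integrate along the segments from $z\in\mathcal B$ to $z+u$:
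\[
\mathrm{vol}(\mathcal B)\le\int_{\mathcal B}\big(S_\tau(z+u)-S_\tau(z)\big)\,dz\le\int_\Omega|\partial_u(\bar hS_\tau)|\,dz+C\int_\Omega|\bar h-1|\,dz\le C\gamma+o(1).
\]
Here $C$ does not depend on $\gamma$, so this is false for small $\gamma$.\qed

\section{Information Analysis: Proof of Lemma~\ref{l:key}}\label{s:key}

Take $\gamma$ and $B$ from Proposition~\ref{p:rigid}, and let $a_0=1/(6B)$. With $I=b^2$ we have $I^{-B}=\ep^{1/3}$. We choose $T\ge3$ large, then $\beta$ small, and then $\ep$ small. Assume that $\PP(\iota>b\mid E_s)<\beta$. We will construct a measure that the proposition forbids. Write
\[
\eta=\ep\sigma,\qquad s_1=s+\lceil\ep^{-2}\rceil,\qquad s_2=s+n,\qquad y_t=\Phi^\ep z_t .
\]

\parabold{Step 1: a reference chain.}
Define a new law $\tilde\PP$ for $(f_0,z_0,\dots,z_N)$. Up to time $s$ it agrees with $\PP(\cdot\mid E_s)$. For $s\le t<s_2$, let
\begin{equation}\label{e:fwd}
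z_{t+1}=y_t-\tfrac{\eta^2}2\nabla H(y_t)+\eta\tilde\xi_t ,
\end{equation}
with fresh standard Gaussians $\tilde\xi_t$. After $s_2$, use the original scheme. The matrices $M_t$, the flags $f_t$ and the variable $\iota$ remain the same functions of $f_0$ and the path.

Under~\eqref{e:fwd},
\[
H(z_{t+1})-H(z_t)=\eta\nabla H(y_t)\cdot\tilde\xi_t+O\big(\eta^2(1+|\tilde\xi_t|^2)\big).
\]
Since $H\ge c|z|-C$, Doob's inequality gives $\tilde\E\max_{s\le t\le s_2}|z_t|^2\le C(T)$. Also $\tilde\E H(z_{s_1})\le C$, independently of $T$.

Both chains have Gaussian steps with covariance $\eta^2\Id$. By (S1) and (S2), their means differ by at most $C\ep(\ep+\ep|z_t|+\ell_t)$. Hence
\[
\KL\big(\tilde\PP\,\|\,\PP(\cdot\mid E_s)\big)\le C\sum_{t=s}^{s_2-1}\tilde\E(\ep+\ep|z_t|+\ell_t)^2\le C(T).
\]
By the entropy inequality, $\tilde\PP(\iota>b)\le(C(T)+1)/\log(1/\beta)$, which is at most $0.1$ for small $\beta$. Likewise, the density of $\tilde\PP$ with respect to $\PP(\cdot\mid E_s)$ is at most some constant $C'(T)$, except with $\tilde\PP$-probability $0.1$.

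Let $\mathcal G$ be the event that $\iota\le b$, that this density is at most $C'(T)$, and that $|z_t|,|\tilde\xi_t|\le\log(1/\ep)$ between times $s$ and $s_2$. Then $\tilde\PP(\mathcal G)\ge3/4$. Put $\PP^*=\tilde\PP(\cdot\mid\mathcal G)$, so that
\begin{equation}\label{e:dens}
\PP^*\le\tfrac43\,\tilde\PP,\qquad\PP^*\le\tfrac{2C'(T)}{\ep}\,\PP .
\end{equation}

\parabold{Step 2: time reversal.}
Let $Y'=(z_{s_1},\dots,z_{s_2})$. Define a backward law $\check\PP$ for $(Y',\Theta)$ as follows. Draw $z_{s_2}$ with density $e^{-H}$. Going backwards, set
\begin{equation}\label{e:bwd}
y_t=z_{t+1}-\tfrac{\eta^2}2\nabla H(z_{t+1})+\eta\check\xi_t,\qquad z_t=\Phi^{-\ep}y_t,
\end{equation}
with fresh standard Gaussians $\check\xi_t$. Finally draw $\Theta$ from $\Xi(\cdot\mid\bz_{s_2})$. We regard~\eqref{e:fwd} and~\eqref{e:bwd} as defining $\tilde\xi_t$ and $\check\xi_t$ on every path. We claim that
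\begin{equation}\label{e:KL}
\KL(\PP^*_{Y'}\|\check\PP_{Y'})\le C_1,\qquad\KL(\PP^*_{Y',\Theta}\|\check\PP)\le2b,
\end{equation}
where $C_1$ does not depend on $T$.

Let $\rho_1$ be the $\tilde\PP$-density of $z_{s_1}$. Since $\Phi^\ep$ preserves volume and $H$,
\[
\log\frac{d\tilde\PP_{Y'}}{d\check\PP_{Y'}}=\log\rho_1(z_{s_1})+H(z_{s_1})+\sum_{t=s_1}^{s_2-1}\Big[H(z_{t+1})-H(y_t)+\tfrac12|\check\xi_t|^2-\tfrac12|\tilde\xi_t|^2\Big].
\]
With $v=z_{t+1}-y_t$, the bracket equals
\[
H(z_{t+1})-H(y_t)-\tfrac12v\cdot\big(\nabla H(z_{t+1})+\nabla H(y_t)\big)+\tfrac{\eta^2}8\big(|\nabla H(z_{t+1})|^2-|\nabla H(y_t)|^2\big).
\]
By the trapezoid rule this is $O(|v|^3+\eta^2|v|)$, so the sum has mean $O(\ep T)$.

To bound $\tilde\E\log\rho_1(z_{s_1})$, let $\mathcal N_t=e^{2\mathsf h(z_t)/d}/(2\pi e)$, where $\mathsf h$ is differential entropy under $\tilde\PP$. The entropy power inequality~\cite{CoT} says that adding an independent $N(0,\eta^2\Id)$ vector increases this quantity by at least $\eta^2$. The deterministic part of~\eqref{e:fwd} is a diffeomorphism with determinant $1+O(\eta^2)$. Thus $\mathcal N_{t+1}\ge(1-C\eta^2)\mathcal N_t+\eta^2$, and so $\mathcal N_{s_1}\ge c$. We conclude that $\KL(\tilde\PP_{Y'}\|\check\PP_{Y'})\le C$. The negative part of a log-likelihood ratio has mean at most $1$, so~\eqref{e:dens} gives the first bound in~\eqref{e:KL}.

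For the second bound, use the chain rule and the convexity of relative entropy:
\begin{align*}
\KL(\PP^*_{Y',\Theta}\|\check\PP)&\le C_1+\E^*\KL\big(\PP^*_{\Theta\mid Y}\,\|\,\Xi(\cdot\mid\bz_{s_2})\big)\\
&=C_1+\E^*\KL\big(\PP^*_{\Theta\mid Y}\,\|\,\PP_{\Theta\mid Y}\big)+\E^*\iota\ \le\ C_1+\log\tfrac{2C'(T)}\ep+b\ \le\ 2b .
\end{align*}

\parabold{Step 3: recovering the flag from the future.}
Let $\mathcal T=\{s_1,\dots,s_2-m-1\}$, so that $\ep^2|\mathcal T|\ge T/2$. For $t\in\mathcal T$, put
\[
\hat f_t=\big(\Id+(m+1)\ep DX(z_{t+1})\big)^{-1}\big(D_N^{(t+m+1)}\big)^{-1}f_N .
\]
This flag depends only on $z_{t+1},\dots,z_N$ and $f_N$. By Lemma~\ref{l:jac}(2), $(D_N^{(t+m+1)})^{-1}f_N=EM_{t+m}\cdots M_tf_t$. Lemma~\ref{l:jac}(1) then gives
\begin{equation}\label{e:flag}
\dist(\hat f_t,f_t)\le C\ep^2\log(1/\ep)\qquad\text{on }\mathcal G .
\end{equation}

\parabold{Step 4: the forbidden measure.}
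Let $\mu$ be the law of $(y_t,f_t)$ under $\PP^*$, with $t$ uniform in $\mathcal T$. For a test field $\phi$, define
\[
U=\sum_{t\in\mathcal T}\tilde\xi_t\cdot\phi(y_t,f_t),\qquad V=\sum_{t\in\mathcal T}\check\xi_t\cdot\phi(z_{t+1},\hat f_t).
\]
Under $\tilde\PP$, the sum $U$ is a martingale with conditionally Gaussian increments. So $\exp(kU-\frac{k^2}2\sum|\phi(y_t,f_t)|^2)$ has mean $1$ for every real $k$. The entropy inequality, optimized over $k$, gives
\[
|\E^*U|^2\le2\,\KL(\PP^*\|\tilde\PP)\;\E^*\sum_{t\in\mathcal T}|\phi(y_t,f_t)|^2 .
\]
Under $\check\PP$, the vector $\check\xi_t$ is independent of $(z_{t+1},\dots,z_{s_2},\Theta)$ for $t\in\mathcal T$. So $V$ is such a martingale in reversed time, and it obeys the analogous bound with the entropies in~\eqref{e:KL}. If $\phi$ does not depend on the flag, only the first entropy is needed. Using~\eqref{e:flag}, we obtain
\begin{equation}\label{e:UV}
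|\E^*(U+V)|\le C\sqrt{b'|\mathcal T|}\,\big(\|\phi\|_{L^2(\mu)}+\sqrt\ep\,\|\phi\|\big),
\end{equation}
where $b'=b$ in general, $b'=1$ if $\phi$ does not depend on the flag, and $C$ does not depend on $T$.

On the other hand, $\tilde\xi_t+\check\xi_t=\frac\eta2(\nabla H(y_t)+\nabla H(z_{t+1}))$. By Taylor expansion and~\eqref{e:flag}, on $\mathcal G$ the $t$-th term of $U+V$ equals
\[
-\eta\,\big[\tilde\xi_t\cdot(D_z\phi)\tilde\xi_t-\nabla H\cdot\phi\big](y_t,f_t)+O\big(\ep^2\log^3(1/\ep)\,\|\phi\|\big).
\]
The differences $\tilde\xi_t\cdot(D_z\phi)\tilde\xi_t-\dv\phi$ are $\tilde\PP$-martingale increments. Their sum therefore has $\PP^*$-mean $O(\sqrt{|\mathcal T|}\,\|\phi\|)$. Dividing~\eqref{e:UV} by $\eta|\mathcal T|$, and using $\sqrt{b\ep}=o(\ep^{1/3})$, we get
\[
\Big|\int(\dv\phi-\nabla H\cdot\phi)\,d\mu\Big|\le C\sqrt{b'/T}\;\|\phi\|_{L^2(\mu)}+\ep^{1/3}\|\phi\| .
\]
Choose $T$ so that $C/\sqrt T\le\gamma$. This gives (a). Since $\nabla H$ is bounded and $\sqrt I=b$, it also gives (b).

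Finally, on $\mathcal G$,
\[
\psi(z_{t+1},f_{t+1})-\psi(z_t,f_t)=\ep\hat X\psi(y_t,f_t)+\eta\nabla_z\psi(z_t,f_t)\cdot\tilde\xi_t+O\big(\ep^2\log^2(1/\ep)\,\|\psi\|\big).
\]
Sum over $\mathcal T$. The left side telescopes, and the martingale term has $\PP^*$-mean $O(\sqrt T\|\psi\|)$. Dividing by $\ep|\mathcal T|$ gives (c). This contradicts Proposition~\ref{p:rigid}.\qed

\section{Noisy OMWU in Zero-Sum Games is Chaotic}\label{s:omwu}

We now return to rule~\eqref{e:omwu} with $\vartheta\in\{0,1\}$. Below, $a>0$ depends only on the game. We say that \emph{volume contracts} if $\limsup\frac1t\log\det D_t<0$ almost surely.

\begin{theorem}\label{t:disc}
Consider a zero-sum game that has a unique equilibrium, or that is non-trivial and has a fully mixed equilibrium. Fix any $\alpha,\sigma>0$. For all sufficiently small $\ep$, discounted MWU and discounted OMWU have a stationary law, and the following hold.
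\begin{enumerate}
\item If the game has an equilibrium that is not pure, then $\lambda_\ep\ge\ep^{2-a}$.
\item Otherwise, $\lambda_\ep\le-\alpha\ep^2/2$.
\item For OMWU, volume contracts. Moreover, given $\delta>0$, suppose that $\alpha$ is small enough, $\sigma^2\le\alpha$, and $\ep$ is small enough. Then the profile played is within $\delta$ of an equilibrium with stationary probability at least $1-\delta$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:plain}
Consider a non-trivial $2\times2$ zero-sum game with a fully mixed equilibrium. There is $\sigma_0>0$ such that for every $\sigma\in(0,\sigma_0]$ and all sufficiently small $\ep$, undiscounted OMWU has a stationary law, volume contracts, and $\lambda_\ep\ge\ep^{2-a}$.
\end{theorem}

Theorem~\ref{t:plain} includes Matching Pennies, the game used in~\cite{CP20} to illustrate the stability of OMWU. Its proof is in Appendix~\ref{a:plain}.

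\subsection{Proof of Theorem~\ref{t:disc}}

For fixed $\ep$, discounting bounds all moments of $z_t$ uniformly in $t$, so a stationary law exists. All expectations below are stationary. Put $q=\tr Q=\sum_jx_j(1-x_j)$. From the formula for $x(z)$,
\begin{equation}\label{e:q}
q(z+v)\le e^{C|v|}q(z),\qquad\|\nabla^3H\|\le Cq,\qquad\ent(x)\le C\sqrt q .
\end{equation}

\parabold{Step 1: energy balance.}
Let $\zeta_t=z_t+\Pi r/(\alpha\ep)$. By~\eqref{e:basic},
\begin{equation}\label{e:zeta}
g_t=J\nabla H(\tilde z_t)-\alpha\ep\zeta_t+\sigma\xi_t,\qquad\nabla H\cdot\zeta=H+\ent(x^*)-\ent(x)+\frac{r\cdot x}{\alpha\ep}.
\end{equation}
Expand the identity $\E[H(z_{t+1})-H(z_t)]=0$ around $z_t$, using $\nabla H\cdot J\nabla H=0$. By~\eqref{e:subg}, \eqref{e:q} and Cauchy--Schwarz,
\begin{equation}\label{e:energy}
\alpha\,\E[\nabla H\cdot\zeta_t]=\E\big[\tfrac12g_t\cdot Qg_t-\vartheta\,(J\nabla H)\cdot Qg_{t-1}\big]+O\big(\ep\sqrt{\E q}\big).
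\end{equation}
In particular,
\begin{equation}\label{e:tight}
\alpha\,\E H+\E[r\cdot x]/\ep\le C\sqrt{\E q}\le C .
\end{equation}
If $x^*$ is fully mixed, this bounds $\E|z_t|$ uniformly in $\ep$. Theorem~\ref{t:main} then gives Part 1 in that case.

\parabold{Step 2: a unique equilibrium with partial support.}
Let $Z_0\subset Z$ consist of the vectors that vanish off the support of $x^*$, and let $P$ be the orthogonal projection onto $Z_0$. The operator $J_0=PJP$ is invertible on $Z_0$. Indeed, if $J_0v=0$, then $x^*+tv$ is an equilibrium for small $t$, because unused strategies are strictly suboptimal.

Define $H_0$ like $H$, with the unused strategies deleted. Then $H_0(\zeta)$ depends only on $P\zeta$, its gradient lies in $Z_0$, and $H_0(\zeta_t)\le H(z_t)$. Put
\[
J'=JJ_0^{-1}PJ,\qquad U=\Id-JJ_0^{-1}P,\qquad H'(\zeta)=H_0(\zeta)+\sqrt{1+|U\zeta|^2}.
\]
The operator $J'$ is antisymmetric, agrees with $J$ on $Z_0$, and satisfies $UJ'=0$. So $X_0:=J\nabla H_0$ equals $J'\nabla H'$. Since $\zeta=U\zeta+JJ_0^{-1}P\zeta$, the function $H'$ tends to infinity and has a positive definite Hessian. Hence $X_0$ is admissible whenever $Z_0\ne0$, that is, whenever $x^*$ is not pure.

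At the point $z=\zeta-\Pi r/(\alpha\ep)$, the unused strategies have total probability at most
\[
C\min\{1,e^{2|\zeta|-c/\ep}\}\le C\ep(1+|\zeta|).
\]
Up to a constant, that probability bounds $J\nabla H(z)-X_0(\zeta)$ and its derivative. By~\eqref{e:zeta}, the process $\zeta_t$ therefore follows a scheme for $X_0$. Its Jacobian is $D_t$.

It remains to bound $\E|\zeta_t|$. By~\eqref{e:tight}, $\E|P\zeta_t|\le C$. Since $UX_0=0$,
\[
U\zeta_{t+1}=(1-\alpha\ep^2)U\zeta_t+\ep\sigma U\xi_t+O\big(\ep\,r\cdot x(\tilde z_t)\big).
\]
By~\eqref{e:tight} and~\eqref{e:subg}, the last term has expected norm $O(\ep^2)$. Summing the recursion gives $\E|U\zeta_t|\le C$. Thus $\E|\zeta_t|\le C$, and Theorem~\ref{t:main} applied to $\zeta_t$ completes Part 1.

\parabold{Step 3: a pure equilibrium.}
Here $q\le C\,r\cdot x$, so~\eqref{e:tight} gives $\E q(z_t)\le C\ep^2$. By~\eqref{e:q} and~\eqref{e:subg}, $\E q(\tilde z_t)\le C\ep^2$ as well. Differentiating~\eqref{e:omwu} gives
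\[
M_t=(1-\alpha\ep^2)\Id+\ep JQ(\tilde z_t)\big(\Id+\vartheta(\Id-M_{t-1}^{-1})\big).
\]
So $\log\|M_t\|\le-\alpha\ep^2+C\ep\,q(\tilde z_t)$. Part 2 follows from the ergodic theorem.

\parabold{Step 4: OMWU.}
Let $\vartheta=1$. Since $\tr JQ=0$, the formula for $M_t$ gives
\begin{equation}\label{e:vol}
\log\det M_t=-\ep^2\Big(\alpha d+\tfrac12\big\|Q^{1/2}JQ^{1/2}\big\|_{\mathrm F}^2(\tilde z_t)\Big)+O\big(\ep^3(1+|g_{t-1}|+|g_{t-2}|)\big).
\end{equation}
This is the volume computation of~\cite{CP20}, with noise and discounting added. By the ergodic theorem, volume contracts.

Write $v=J\nabla H$. Since $\E|\zeta_t|\le C$ and $\alpha\ep\zeta_t$ is uniformly sub-Gaussian, $\alpha\ep\zeta_t\to0$ in $L^2$. The right side of~\eqref{e:energy} is therefore $\frac12\E[\sigma^2q-v\cdot Qv]+o(1)$. When $\sigma^2\le\alpha$, we get
\[
\alpha\,\E H+\E[r\cdot x]/\ep+\tfrac12\E[v\cdot Qv]\le C_A\,\alpha+o(1),
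\]
where $C_A$ depends only on the game. So with probability at least $1-\delta/2$, the profile lies in a compact set $\{x:\KL(x^*\|x)\le R\}$, with $R$ independent of $\alpha$.

On this set, the continuous function $r\cdot x+v\cdot Qv$ vanishes only if $x$ has the same support as $x^*$ and $v$ is constant on each player's support. Such an $x$ is an equilibrium: directly in the fully mixed case, and by invertibility of $J_0$ otherwise. Markov's inequality and $\E|\tilde z_t-z_t|=O(\ep)$ finish Part 3.\qed

\appendix

\section{Proof of Lemma~\ref{l:jac}}\label{a:jac}

\parabold{Part 1.}
Let $\partial_jF$ be the derivative of $F_\ep$ in the argument $z_{t-j}$, evaluated at the state $\bz_t$. Differentiating the update rule gives
\begin{equation}\label{e:M}
M_t=\Id+\ep\sum_{j=0}^m\partial_jF\cdot(M_{t-1}\cdots M_{t-j})^{-1},
\end{equation}
where $M_t=\Id$ for $t<0$. Induction gives $\|M_t-\Id\|\le C\ep$. Replacing the inverses by $\Id$ and all arguments by $z_t$, we get $M_t=\Id+\ep D\bar F_\ep(z_t)+O(\ep^2+\ep\ell_t)$. Now apply (S2).

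\parabold{Part 2.}
Define $M^{(s)}_t$ by~\eqref{e:M} for $t\ge s$, with $M_t^{(s)}=\Id$ for $t<s$. Put $D_N^{(s)}=M^{(s)}_{N-1}\cdots M^{(s)}_s$. The errors $e_t=\|M_t-M_t^{(s)}\|$ are $O(\ep)$ for $t<s$. For $t\ge s$ they satisfy $e_t\le C\ep\max_{1\le j\le m}e_{t-j}$. Hence $e_t\le(C\ep)^{2+\lfloor(t-s)/m\rfloor}$.

The matrix $E=(D_N^{(s)})^{-1}D_ND_s^{-1}$ is the ordered product, over $s\le t<N$, of
\[
(D_t^{(s)})^{-1}(M_t^{(s)})^{-1}M_tD_t^{(s)}=\Id+O\big((1+C\ep)^{2(t-s)}e_t\big).
\]
These error terms sum to $O(\ep^2)$.

\parabold{Part 3.}
The chain is Feller. If it has no stationary law, the expected fraction of time in each compact set of states tends to zero~\cite[Chapter 12]{MT}. The increments have bounded moments, so the same holds for the event $z_t\in K$.

The $(m+1)$-step transitions have positive densities. So a stationary law, if it exists, is unique, ergodic and equivalent to Lebesgue measure. By Part 2, whose proof applies to any path, $\log\|D_N^{(s)}\|+C\ep^2$ is a subadditive process. The theorems of Birkhoff and Kingman give the stated limits for almost every initial state. From any starting point, $\bz_{m+1}$ has a density, and $\log\|D_N\|-\log\|D_N^{(m+1)}\|$ is bounded. So the limits hold from every starting point. Bounded convergence gives the statements about means.\qed

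\section{Proofs of Lemmas~\ref{l:symp} and~\ref{l:kernel}}\label{a:symp}

\begin{proof}[Proof of Lemma~\ref{l:symp}]
(1) Any two Lagrangian subspaces have a common Lagrangian complement, and the space of pairs is compact. So we can choose symplectic coordinates $(y,p)$, from a fixed finite family, in which $L$ and $L'$ are graphs of uniformly bounded symmetric matrices. Let $L'$ be the graph of $S'$. For a uniform time $t_*$, the subspace $\Gamma_tL$ remains the graph of a bounded symmetric matrix $S(t)$.

For a solution $v=(y,S(t)y)$ of $\dot v=JQv$, we have
\[
\pm\,y\cdot\dot Sy=\omega(\dot v,v)=v\cdot Qv\ge c|y|^2,
\]
with a fixed sign. So each ordered eigenvalue of $S(t)-S'$ moves monotonically with speed at least $c$. If $\theta(\Gamma_tL,L')\le\delta$, one of these eigenvalues lies in $[-C\delta,C\delta]$. This can happen only for a total time $O(\delta)$.

(2) Use the symplectic singular value decomposition. In suitable orthonormal symplectic coordinates on the source and the target, $\Gamma(y,p)=(\Sigma y,\Sigma^{-1}p)$, where $\Sigma$ is diagonal and $\Sigma_{11}=\|\Gamma\|_W=:k$. Take
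\[
L^-=\{y=0\},\qquad L^+=\{p_1=0,\ y_2=y_3=\dots=0\}.
\]
If $\theta_0=\theta(L,L^-)>0$, then $L$ contains a vector $v=((1,0,\dots,0),p)$ with $|v|\le1/\theta_0$. We have $|\Gamma v|\ge k$ and $\dist(\Gamma v,L^+)=|p_1|/k$. Hence $\theta(\Gamma L,L^+)\le1/(\theta_0k^2)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:kernel}]
We measure distances between subspaces, and between flags, through their orthogonal projections. These metrics are semialgebraic.

\emph{Vergne's construction.} For a flag $f=(V_j)$, let $R_j=\{y\in V_j^\perp:Jy\in V_j\}$. This is the radical of the form $y\cdot Jy'$ on $V_j^\perp$. Since the spaces $V_j^\perp$ are nested, the form vanishes on $\sum_jR_j$.

From $V_{j+1}^\perp$ to $V_j^\perp$, the rank of the form either rises by two or stays the same. In the second case $\dim R_j=\dim R_{j+1}+1$. Then $R_j\not\subset V_{j+1}^\perp$, since otherwise $R_j\subset R_{j+1}$. This case occurs $d-\frac12\dim W$ times, so $\sum_jR_j$ is a maximal isotropic subspace. Thus
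\[
\Lag(f):=J\sum_jR_j=\sum_j\big(V_j\cap JV_j^\perp\big)
\]
is Lagrangian. Moreover $\Lag(\Gamma f)=\Gamma\,\Lag(f)$ whenever $\Gamma J\Gamma\trans=J$.

\emph{Its discontinuities.} Let $\Fl_k=\{f:\sum_j\dim R_j\ge k\}$ for $0\le k\le d^2+1$. These sets are closed, semialgebraic and $\Gamma$-invariant, and they decrease from $\Fl$ to $\emptyset$. Each $\dim R_j$ is upper semicontinuous, and hence locally constant on $\Fl_k\setminus\Fl_{k+1}$. So $\Lag$ is continuous on that set.

It follows that there is $B_0\ge1$ such that, for small $\varrho$ and all $f,f'\in\Fl_k$ at distance at least $\varrho$ from $\Fl_{k+1}$,
\begin{equation}\label{e:loj}
\dist(f,f')\le\varrho^{B_0}\quad\Longrightarrow\quad\dist(\Lag f,\Lag f')\le\varrho .
\end{equation}
Indeed, consider the smallest distance between two such flags whose images are at least $\varrho$ apart. By compactness it is positive. It is a semialgebraic function of $\varrho$, and so it is bounded below by a power of $\varrho$ near zero~\cite[Section 2.6]{BCR}.

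\emph{A random scale.} Put $\varrho_1=R^{-2}$, $\varrho_{i+1}=\varrho_i^{4B_0}$ and $n_0=200d^2$. Define $B_1$ by $R^{-B_1}=\varrho_{n_0+1}$. The kernel $\mathcal K(f)$ is as follows. Choose $i$ uniformly in $\{1,\dots,n_0\}$. Take the largest $k$ with $\dist(f,\Fl_k)\le\varrho_{i+1}$, select measurably a nearest point $\bar f\in\Fl_k$, and output $\Lag(\bar f)$.

Use the same $i$ for $f$ and $f'$. With probability at least $1-2d^2/n_0=0.99$, none of the distances from $f$ or $f'$ to a set $\Fl_k$ lies in $(\varrho_{i+1},\varrho_i]$. The sets $\Fl_k$ are invariant and $2R\varrho_{i+1}\le\varrho_i$, so both flags then select the same $k$. The points $\Gamma\bar f$ and $\bar f'$ lie in $\Fl_k$, at distance at least $\varrho_i/2$ from $\Fl_{k+1}$. They are within $(R+2)\varrho_{i+1}\le(\varrho_i/2)^{B_0}$ of each other. By~\eqref{e:loj},
\[
\dist(\Gamma\,\Lag\bar f,\Lag\bar f')\le\varrho_i/2\le1/R.\qedhere
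\]
\end{proof}

\section{Undiscounted OMWU in $2\times2$ Games}\label{a:plain}

\begin{proof}[Proof of Theorem~\ref{t:plain}]
In orthonormal coordinates $(u,v)$ centered at the equilibrium, $H=H_1(u)+H_2(v)$ and $X=k\,(H_2'(v),-H_1'(u))$ for a constant $k\ne0$. Each $|H_i'|$ is bounded away from zero outside any neighborhood of $0$. Each $H_i''$ is positive and tends to zero at infinity. Therefore, outside a compact set,
\[
X\cdot QX=k^2\big(H_2'^2H_1''+H_1'^2H_2''\big)\ge c\,q,\qquad q=H_1''+H_2'' .
\]
Let $\Psi=-kuH_2'(v)$. Since $H_2'^2+H_2''\ge c$,
\[
X\cdot\nabla\Psi=-k^2H_2'^2+k^2uH_1'H_2''\le-c+C(1+H)q .
\]
Put $\Lambda=1+(1+H)q$. By~\eqref{e:q}, $\Lambda(z+y)\le e^{C|y|}\Lambda(z)$. The derivatives $\nabla\Psi$, $\nabla^2\Psi$, $\nabla^2(H^2)$ and $\nabla^3(H^2)$ are all $O(\Lambda)$.

For a small constant $c_0>0$, consider $\mathcal V=H^2+c_0\ep\Psi$, which is bounded below. We have $g_t=X(z_t+\ep g_{t-1})+\sigma\xi_t$ and $|g_t|\le C+\sigma|\xi_t|$. Taylor expansion around $z_t$ gives
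\[
\E[\mathcal V(z_{t+1})-\mathcal V(z_t)]=\ep^2\,\E\big[-2H\,X\cdot Qg_{t-1}+\tfrac12g_t\cdot\nabla^2(H^2)g_t+c_0X\cdot\nabla\Psi\big]+O(\ep^3\E\Lambda).
\]
In the first term, evaluate the coefficient of $g_{t-1}$ at $z_{t-1}$ instead, so that $\xi_{t-1}$ averages out. This adds an error of the same order. Indeed, every error is at most $\ep^3\Lambda(z_{t-2})$ times a function of $\xi_{t-2},\xi_{t-1},\xi_t$ with bounded mean, and $\E\Lambda(z_{t-2})\le C\,\E\Lambda(z_t)$. For $t\ge2$ the right side thus equals
\[
\ep^2\,\E\big[-H\,X\cdot QX+\sigma^2(Hq+|\nabla H|^2)+c_0X\cdot\nabla\Psi\big]+O(\ep^3\E\Lambda).
\]
Choose $c_0$ small and then $\sigma_0$ small. The bracket is then at most $-c\Lambda$ outside a compact set $K$. For small $\ep$,
\[
\E[\mathcal V(z_{t+1})-\mathcal V(z_t)]\le\ep^2\big(-c+C\,\PP(z_t\in K)\big).
\]
Summing over $t$ gives $\pi_\ep(K)\ge c/C$, uniformly in $\ep$. So a stationary law exists, and Theorem~\ref{t:main} gives $\lambda_\ep\ge\ep^{2-a}$. Finally, $\|Q^{1/2}JQ^{1/2}\|_{\mathrm F}$ is bounded below near $K$, so~\eqref{e:vol} with $\alpha=0$ shows that volume contracts.
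\end{proof}

\end{document}
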